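\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{R^\circ}

\title{Frieze patterns, algebraic numbers and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz, Holm and Pagano have determined the rings of algebraic numbers which carry only finitely many non-zero frieze patterns of each height. Their proof rests on Dirichlet's unit theorem, the finiteness of the class group and a reduction theory for quiddity cycles. In this paper we give a short proof which needs none of these. We first show with the pigeonhole principle that a ring of algebraic numbers with finitely many units is discrete in $\CC$. We then obtain the statements on frieze patterns by looking at two adjacent rows: a telescoping sum gives finiteness, and the deletion of a longest column gives integrality.
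\end{abstract}

\maketitle

\section{Introduction}

A frieze pattern, in the sense of Coxeter \cite{Cox71}, is a strip of numbers whose adjacent $2\times 2$-minors are all equal to $1$ (see Section \ref{sec:friezes} for details). By the theorem of Conway and Coxeter \cite{CC73}, those with positive integral entries correspond to triangulated polygons, so that their number is finite in each height.

This finiteness persists over some larger sets of numbers. Fontaine \cite{F14} showed that negative integers contribute only the \emph{twisted Conway-Coxeter frieze patterns}, which arise in odd height by changing the sign of every other diagonal. Cuntz and Holm \cite[Corollary 3.8]{CH17} proved that the number of non-zero frieze patterns of a given height is finite over every discrete subring of $\CC$.

In \cite{CHP}, Cuntz, Holm and Pagano settled the question for all rings of algebraic numbers. For a subring $R\le\CC$ they consider the \emph{frieze subring} $\cR$, which is generated by the numbers occurring in non-zero frieze patterns over $R$. The purpose of this paper is to give a simpler proof of their main theorem, which reappears below as Theorem \ref{thm:main}.

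\begin{Theorem}[{\cite[Theorem 1.1]{CHP}}]\label{thm:intro1}
For a subring $R\le \CC$ with $\cR\subseteq\overline{\Q}$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every $n\ge 1$ the set of non-zero frieze patterns of height $n$ over $R$ is finite.
\item[(b)] The ring $\cR$ is $\Z$ or an order in $\Q(\sqrt d)$ for some $d\in\{-1,-2,-3,-7,-11\}$.
\end{enumerate}
\end{Theorem}

\noindent
Most of the difficulty lies in a statement about units.

\begin{Theorem}[{\cite[Theorem 1.2]{CHP}}]\label{thm:intro2}
A subring of $\overline{\Q}$ whose unit group is finite is $\Z$ or an imaginary quadratic order.
\end{Theorem}

The proof in \cite{CHP} has three stages. Dirichlet's unit theorem restricts the field of fractions; two propositions on finite indices allow one to adjoin the maximal order; and denominators are then excluded by means of prime ideal factorization and the finiteness of the class group. We aim instead directly at discreteness, and show that $\Z[\alpha]$ has infinitely many units whenever $\alpha$ is algebraic and $0<|\alpha|<1$. This takes one short argument, which is the same in all degrees and for integral and non-integral $\alpha$. It combines Hurwitz's pigeonhole lemma with the congruence trick familiar from Pell's equation, and it uses nothing deeper than the integrality of the norm of an algebraic integer.

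The five values of $d$ come from the second main result of \cite{CHP}. We write $\cO_d$ for the ring of integers of $\Q(\sqrt d)$. The result is stated in \cite[Theorem 1.3]{CHP} for the rings $\cO_d$; we obtain it for all orders as Theorem \ref{thm:orders}.

\begin{Theorem}\label{thm:intro3}
Let $R$ be an imaginary quadratic order. If $R$ is one of
\begin{equation}\label{eq:six}
\cO_{-1},\quad \cO_{-2},\quad \cO_{-3},\quad \cO_{-7},\quad \cO_{-11},\quad \Z[\sqrt{-3}],
\end{equation}
then $\cR=R$. Otherwise $\cR=\Z$, and every non-zero frieze pattern over $R$ is a Conway-Coxeter frieze pattern or a twisted one.
\end{Theorem}

For this part, \cite{CHP} imports from \cite{CH17} a description of frieze patterns by matrix products, the existence of two non-adjacent small entries in a quiddity cycle, and three reduction rules. Felikson, Karpenkov, Serhiyenko and Tumarkin \cite{FKST23} have indicated a geometric proof of finiteness and integrality over $\cO_d$, in which non-zero frieze patterns are closed paths without self-intersections in a graph attached to a Schmidt arrangement. That argument does not concern Theorem \ref{thm:intro2}. Paths over general rings are studied in \cite{SSZ}, and quaternionic analogues of finiteness and integrality are proved in \cite{CHJ26}.

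We take from \cite{FKST23} the viewpoint of paths without self-intersections, and from \cite{CH17,CHP} the idea of reducing at a coefficient of absolute value less than $2$, which in the context of $\mathrm{GL}_2$ goes back to Cohn \cite{Cohn66}. When the two are combined, the triangle inequality and a single reduction rule suffice, and no geometry is needed.

The proof of Theorem \ref{thm:intro1} is contained in Sections \ref{sec:units} and \ref{sec:friezes}; it assumes no earlier result on frieze patterns. The two remaining sections are needed only for Theorem \ref{thm:intro3}.

\section{Rings of algebraic numbers with finite unit group}\label{sec:units}

All subrings contain $1$, and $\overline{\Q}$ is regarded as a subfield of $\CC$. A subring $R\le\CC$ is discrete precisely when $|z|\ge1$ for all $z\in R\setminus\{0\}$, since the powers of a smaller element would tend to $0$. In this case every bounded subset of $R$ is finite. The ring $\Z$ and the imaginary quadratic orders are discrete, because $|z|^2\in\Z$ for their elements $z$. This section is devoted to the following result.

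\begin{Theorem}\label{thm:units}
A subring $R\le\overline{\Q}$ whose unit group is finite is $\Z$ or an imaginary quadratic order.
\end{Theorem}

The next proposition supplies all the units we need.

\begin{Proposition}\label{prop:alpha}
If $\alpha\in\overline{\Q}$ and $0<|\alpha|<1$, then $\Z[\alpha]$ has infinitely many units.
\end{Proposition}

\begin{proof}
Let $K=\Q(\alpha)$ and $r=[K:\Q]$. Choose an integer $q\ge1$ such that $\vartheta=q\alpha$ is an algebraic integer, and put $A=\Z[\vartheta]\subseteq\Z[\alpha]$. Then $1,\vartheta,\ldots,\vartheta^{r-1}$ is a basis of $A$ over $\Z$ and of $K$ over $\Q$. We let $\sigma$ run through the embeddings $K\to\CC$, one of which is the inclusion. The absolute norm $N(x)=\prod_\sigma|\sigma(x)|$ is a positive integer for $x\in A\setminus\{0\}$.
\smallskip

\noindent
\emph{Step 1. There is an integer $H$ such that for each $y\in K$ one can find $t\in\{1,\ldots,H\}$ and $w\in A$ with $|\sigma(ty-w)|<1$ for all $\sigma$.}

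Take an integer $L$ with $L>\sum_{\ell=0}^{r-1}|\sigma(\vartheta)|^\ell$ for all $\sigma$, and divide $[0,1)^r$ into $H=L^r$ cubes of side $1/L$. Among the coordinate vectors of $0,y,\ldots,Hy$, reduced modulo $\Z^r$, two lie in the same cube. Their difference represents an element $ty-w$ with $1\le t\le H$ and $w\in A$ whose coordinates have absolute value at most $1/L$. By the choice of $L$ this element is as required.
\smallskip

\noindent
\emph{Step 2. For each $k\ge1$ there are $x\in\Z[\alpha]$, $w\in A$ and $t\in\{1,\ldots,H\}$ with}
\[
0<|x|\le|\alpha|^k\qquad\text{\emph{and}}\qquad wx=t.
\]

Let $M=A+A\alpha^k\subseteq\Z[\alpha]$. Among the $x\in M$ with $0<|x|\le|\alpha|^k$, choose one for which $N(x)$ is minimal. This is possible because $\alpha^k$ is a candidate, and because $q^kM\subseteq A$ makes $q^{kr}N(x)$ a positive integer. Apply Step 1 to $y=1/x$. The element
\[
x'=t-wx=(ty-w)\,x
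\]
lies in $M$ and satisfies $|x'|<|x|$ and $N(x')<N(x)$. By minimality, $x'=0$.
\smallskip

\noindent
\emph{Step 3. Conclusion.}
Since $|\alpha|^k\to0$, Step 2 produces infinitely many different $x$. There are only finitely many possibilities for $t$ and for the class of $w$ in $A/tA$, so both are constant on an infinite set of these $x$. If $w_1x_1=t=w_2x_2$ for two members $x_1,x_2$ of this set, then
\[
\frac{x_1}{x_2}=\frac{w_2}{w_1}=1+\frac{w_2-w_1}{t}\,x_1\in\Z[\alpha],
\]
and likewise $x_2/x_1\in\Z[\alpha]$. Fixing $x_2$ and varying $x_1$ we get infinitely many units.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:units}]
By Proposition \ref{prop:alpha} the ring $R$ is discrete, and the rest is standard. Taking fractional parts we see that $R\cap\mathbb{R}=\Z$. If $R\ne\Z$, choose $\omega\in R$ with the least positive imaginary part; it exists because real parts can be moved into $[0,1)$ and bounded subsets of $R$ are finite. Any element of $R$ becomes real after subtracting a suitable integral multiple of $\omega$, so $R=\Z+\Z\omega$. As $\omega^2\in R$, the non-real number $\omega$ is a quadratic integer, and $R$ is an order in $\Q(\omega)$.
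\end{proof}

\begin{Remark}
Step 1 is Hurwitz's lemma, which he applied to an element of least norm in an ideal in order to bound the class number, see \cite[Chapter 12, \S2]{IR}. Step 3 is the usual last step in the solution of Pell's equation, see \cite[Chapter 17, \S5]{IR}. What joins them here is that the norm is minimized under the side condition $|x|\le|\alpha|^k$, while $H$ does not depend on $k$.
\end{Remark}

\section{Frieze patterns over subrings of the complex numbers}\label{sec:friezes}

In this section we fix the notation, prove a finiteness criterion and an integrality criterion, and deduce Theorem \ref{thm:intro1}.

\begin{Definition}\label{def:frieze}
Let $R\le\CC$ be a subring. A \emph{non-zero frieze pattern} of height $n$ over $R$ is a family of elements $c_{i,j}\in R$, where $i\in\Z$ and $i\le j\le i+n+3$, whose $i$-th row has the form
\[
(c_{i,i},\ldots,c_{i,i+n+3})=(0,\,1,\,c_{i,i+2},\ldots,c_{i,i+n+1},\,1,\,0)
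\]
with $c_{i,i+2},\ldots,c_{i,i+n+1}\neq0$, and which satisfies
\begin{equation}\label{eq:rule}
c_{i,j}c_{i+1,j+1}-c_{i,j+1}c_{i+1,j}=1\qquad(i+1\le j\le i+n+2).
\end{equation}
The entries of all such patterns, of all heights, generate the \emph{frieze subring} $\cR\le R$.
\end{Definition}

For instance, if $ab=2$, then the rows
\begin{equation}\label{eq:height1}
(0,1,a,1,0)\quad\text{and}\quad(0,1,b,1,0),
\end{equation}
taken alternately, form a non-zero frieze pattern of height $1$.

The finiteness criterion is due to Cuntz and Holm \cite[Corollary 3.8]{CH17}. We derive it from the telescoping sum known from the convergents of a continued fraction.

\begin{Proposition}\label{prop:finite}
A discrete subring $R\le\CC$ carries only finitely many non-zero frieze patterns of each height $n$.
\end{Proposition}

\begin{proof}
For $i+2\le j\le i+n+2$, the rule \eqref{eq:rule} and $c_{i,i+n+3}=0$ give
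\begin{equation}\label{eq:sum}
\frac{c_{i,j}}{c_{i+1,j}}
=\sum_{k=j}^{i+n+2}\left(\frac{c_{i,k}}{c_{i+1,k}}-\frac{c_{i,k+1}}{c_{i+1,k+1}}\right)
=\sum_{k=j}^{i+n+2}\frac{1}{c_{i+1,k}\,c_{i+1,k+1}}.
\end{equation}
The denominators have absolute value at least $1$, so $|c_{i,j}|\le(n+1)|c_{i+1,j}|$. Going down the column to $c_{j-1,j}=1$, we find $|c_{i,j}|\le(n+1)^{n+1}$. This leaves finitely many possibilities for row $0$. But each row determines the preceding one by \eqref{eq:sum}, and the following one by solving \eqref{eq:rule} successively for $c_{i+1,j+1}$.
\end{proof}

For the integrality criterion we use two classical identities, cf.\ \cite{Cox71}.

\begin{Lemma}\label{lem:minors}
In a non-zero frieze pattern of height $n$ we have
\begin{enumerate}
\item[(a)] $c_{i,j}+c_{i+2,j}=c_{i,i+2}\,c_{i+1,j}$ for $i+2\le j\le i+n+3$,
\item[(b)] $c_{i,j}c_{i+1,k}-c_{i,k}c_{i+1,j}=c_{j,k}\ne0$ for $i<j<k\le i+n+3$.
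\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ Equating the left hand sides of \eqref{eq:rule} for $(i,j)$ and for $(i+1,j)$ shows that $(c_{i,j}+c_{i+2,j})/c_{i+1,j}$ does not change when $j$ is replaced by $j+1$. Its value at $j=i+2$ is $c_{i,i+2}$.

$(b)$ As long as $i+2\le j$, part $(a)$ shows that the left hand side does not change when $i$ is replaced by $i+1$. Its value at $i=j-1$ is $c_{j,k}$, which is non-zero since $1\le k-j\le n+2$.
\end{proof}

\begin{Proposition}\label{prop:integral}
Let $R\le\CC$ be a subring in which $0$ and $\pm1$ are the only elements of absolute value less than $2$. Then $\cR=\Z$.
\end{Proposition}

\begin{proof}
Consider the columns $(c_{i,j},c_{i+1,j})$, $i+1\le j\le i+n+3$, of two adjacent rows of a non-zero frieze pattern over $R$. By \eqref{eq:rule} and Lemma \ref{lem:minors}\,$(b)$ they form a sequence $v_0,\ldots,v_m$ of pairwise linearly independent vectors of $\CC^2$ with
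\[
v_j\in R^2,\qquad v_0=(1,0),\qquad v_m=(0,1),\qquad \det(v_j,v_{j+1})=\pm1.
\]
We show by induction on $m$ that every such sequence lies in $\Z^2$. This is clear for $m=1$.

Let $m\ge2$, and let $v_k$ be the first vector of maximal Euclidean length. By linear independence both coordinates of $v_1$ are non-zero, so $\|v_1\|>1$ and therefore $0<k<m$. For a suitable sign $\varepsilon$ we have $\det(v_{k-1}+\varepsilon v_{k+1},v_k)=0$, that is,
\begin{equation}\label{eq:ear}
v_{k-1}+\varepsilon v_{k+1}=a\,v_k
\end{equation}
for some $a\in\CC$. Taking the determinant with $v_{k+1}$ gives $a=\pm\det(v_{k-1},v_{k+1})\in R\setminus\{0\}$. Since $\|v_{k-1}\|<\|v_k\|$ and $\|v_{k+1}\|\le\|v_k\|$, the triangle inequality gives $|a|<2$. Hence $a=\pm1$ and $\det(v_{k-1},v_{k+1})=\pm1$. The sequence with $v_k$ deleted thus lies in $\Z^2$ by induction, and then $v_k\in\Z^2$ by \eqref{eq:ear}.
\end{proof}

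\begin{Corollary}\label{cor:six}
An imaginary quadratic order $R$ with $\cR\ne\Z$ is one of the rings \eqref{eq:six}.
\end{Corollary}

\begin{proof}
By Proposition \ref{prop:integral} there is an $a\in R\setminus\Z$ with $|a|<2$. Its minimal polynomial is $X^2-bX+c$ with $b,c\in\Z$ and $c=|a|^2\le3$. The discriminant $b^2-4c$ of $\Z[a]$ is negative, at least $-12$, and congruent to $0$ or $1$ modulo $4$. So it is one of $-4,-8,-3,-7,-11,-12$, which are the discriminants of the rings \eqref{eq:six}. The first five of these orders are maximal and the last has index $2$ in $\cO_{-3}$. Hence $R\supseteq\Z[a]$ is in the list as well.
\end{proof}

We are ready to prove Theorem \ref{thm:intro1}.

\begin{Theorem}\label{thm:main}
For a subring $R\le \CC$ with $\cR\subseteq\overline{\Q}$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every $n\ge 1$ the set of non-zero frieze patterns of height $n$ over $R$ is finite.
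\item[(b)] The ring $\cR$ is $\Z$ or an order in $\Q(\sqrt d)$ for some $d\in\{-1,-2,-3,-7,-11\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The rings $R$ and $S=\cR$ have the same non-zero frieze patterns; in particular $S^\circ=S$. If $(b)$ holds, then $S$ is discrete and $(a)$ follows from Proposition \ref{prop:finite}.

Suppose that $(a)$ holds. Each unit $u$ of $S$ occurs in a pattern \eqref{eq:height1}, with $a=u$ and $b=2u^{-1}$, so $S$ has finitely many units. By Theorem \ref{thm:units}, either $S=\Z$ or $S$ is an imaginary quadratic order. In the second case $S^\circ=S\ne\Z$, and Corollary \ref{cor:six} shows that $S$ is one of the rings \eqref{eq:six}. This proves $(b)$.
\end{proof}

\begin{Remark}
Linear independence is essential in the proof of Proposition \ref{prop:integral}, as the sequence $(1,0),(z,1),(-1,0),(0,1)$ with arbitrary $z\in R$ shows. It excludes the case $a=0$ in \eqref{eq:ear}. For quiddity cycles this is the reduction which replaces $(x,0,y)$ by $(x+y)$, and which cannot be reversed without losing control of integrality.
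\end{Remark}

\section{Signs in frieze patterns over the integers}\label{sec:integers}

For the last assertion of Theorem \ref{thm:intro3} we need Fontaine's result. A \emph{Conway-Coxeter frieze pattern} is a non-zero frieze pattern over $\Z$ without negative entries. The argument below is a condensed form of the one in \cite[Section 4]{CHP}.

\begin{Theorem}[\cite{F14}]\label{thm:signs}
Let $(c_{i,j})$ be a non-zero frieze pattern of height $n$ over $\Z$. Then $(c_{i,j})$ is a Conway-Coxeter frieze pattern, or $n$ is odd and $((-1)^{j-i-1}c_{i,j})$ is one.
\end{Theorem}

\begin{proof}
For $i+2\le j\le i+n+1$ the two products in \eqref{eq:rule} are non-zero integers differing by $1$, so they have the same sign. Hence the sign $\varepsilon_i$ of $c_{i,j}/c_{i+1,j}$ is the same for all $j$ with $i+2\le j\le i+n+2$. The extreme values of $j$ show that $c_{i,i+2}$ and $c_{i+1,i+n+2}$ both have sign $\varepsilon_i$. Lemma \ref{lem:minors}\,$(a)$ with $j=i+n+3$ reads $c_{i+2,i+n+3}=c_{i,i+2}$, so $\varepsilon_{i+1}=\varepsilon_i$. If $\varepsilon$ denotes the common value, then $c_{i,j}$ has sign $\varepsilon^{j-i-1}$ for $i<j\le i+n+2$. Multiplication by these signs preserves \eqref{eq:rule}, and $c_{i,i+n+2}=1$ forces $\varepsilon^{n+1}=1$.
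\end{proof}

\section{Frieze subrings of imaginary quadratic orders}\label{sec:orders}

It remains to see that the six rings in Corollary \ref{cor:six} really are exceptions. We use the same small patterns as \cite[Section 5]{CHP}.

\begin{Theorem}\label{thm:orders}
Let $R$ be an imaginary quadratic order. If $R$ is one of the rings \eqref{eq:six}, then $\cR=R$. Otherwise $\cR=\Z$, and every non-zero frieze pattern over $R$ is a Conway-Coxeter frieze pattern or a twisted one.
\end{Theorem}

\begin{proof}
The second assertion follows from Corollary \ref{cor:six} and Theorem \ref{thm:signs}. The rings \eqref{eq:six} are the rings $\Z[\omega]$ with
\[
\omega=\sqrt{-1},\quad\sqrt{-2},\quad\frac{1+\sqrt{-3}}2,\quad\frac{1+\sqrt{-7}}2,\quad\frac{1+\sqrt{-11}}2,\quad\sqrt{-3},
\]
and in each case $\overline{\omega}\in R$ and $\omega\overline{\omega}\in\{1,2,3\}$. If $\omega\overline{\omega}\le2$, then $\omega$ divides $2$ and occurs in a pattern \eqref{eq:height1}. If $\omega\overline{\omega}=3$, then the rows
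\[
(0,1,\omega,2,\omega,1,0)\quad\text{and}\quad(0,1,\overline{\omega},2,\overline{\omega},1,0),
\]
taken alternately, form a non-zero frieze pattern of height $3$. In both cases $\omega\in\cR$, so $\cR=R$.
\end{proof}

\begin{Remark}
Exactly seven rings therefore occur as $\cR$ under the equivalent conditions of Theorem \ref{thm:main}, namely $\Z$ and the rings \eqref{eq:six}. The same seven appear in the work of Cohn \cite{Cohn66} and Dennis \cite{Dennis75} on the generation of $\mathrm{GL}_2$ by elementary and diagonal matrices over discrete subrings of $\CC$.
\end{Remark}

\end{document}
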